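\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\wt}{\tilde}
\newcommand{\wh}{\hat}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ETA}{\mathrm{H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\sIm}[1]{\stackrel{#1}{\sim}}

\title{Multiple-pole solitons and the B\"acklund orbits\\ of Adler's lattice equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

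\begin{abstract}
Chains of B\"acklund transformations of Adler's lattice equation $Q4$ are studied, with the parameters allowed to repeat in any pattern.
We show that the end of every regular chain is a ratio of two theta-function determinants, built from finitely many jets of Lax eigenfunctions of the seed.
No covariant extension of the seed is required, and for a generic seed the jets classify the solutions obtained.
On the elliptic seed this gives explicit multiple-pole solitons of all orders, including those at the branch-point parameter.
For generic phase we prove that these exhaust the regular B\"acklund orbit, each solution occurring exactly once.
\end{abstract}

\section{Introduction}\label{INTRO}
Permutability of B\"acklund transformations reduces the construction of multi-soliton solutions to algebra \cite{we}, as long as the parameters are distinct.
When a parameter is used twice the superposition formula merely returns the seed, and the new solutions must be found in another way.
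For the Korteweg-de Vries (KdV) equation they are the multiple-pole and rational solutions \cite{mat,am}, which involve derivatives of eigenfunctions with respect to the spectral parameter.

A piece of local linear algebra keeps track of such derivatives, and we explain it first.
Let $D(\eps)$ be a holomorphic germ of a $2\times2$ matrix with $D(0)\neq0$, whose determinant vanishes to finite order $d\ge0$.
There are invertible germs $U$ and $V$ such that
\begin{equation}
D=U\diag(\eps^d,1)\,V.\label{smith}
\end{equation}
Put $c=V^{-1}(1,0)^T$. For a holomorphic row $f$ and a holomorphic column $z$, it is immediate from (\ref{smith}) that
\begin{equation}
\begin{aligned}
fD^{-1}\ \text{is holomorphic}\quad&\Leftrightarrow\quad fc=O(\eps^d),\\
Dz=O(\eps^d)\quad&\Leftrightarrow\quad\det(c,z)=O(\eps^d).
\end{aligned}\label{jet}
\end{equation}
So $D$ determines $c$ modulo $\eps^d$ and up to a non-vanishing scalar factor.
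We call such a class of non-vanishing columns a \emph{jet of length $d$}; these form a complex manifold of dimension $d$.
We call $d$ the \emph{order} and $c$ the \emph{kernel jet} of $D$. (If $D(0)=0$, we first divide by the appropriate power of $\eps$.)
Multiplying $D$ on the left by an invertible germ changes neither of them.
Multiplying on the right by an invertible germ $G$ replaces $c$ by $G^{-1}c$.

We apply this to Adler's equation \cite{adl}, the equation $Q4$ at the top of the Adler-Bobenko-Suris (ABS) list \cite{abs1,abs2}.
Atkinson and Nijhoff \cite{an} integrated the B\"acklund chain of the ABS equations, and gave an explicit $N$-soliton solution of $Q4$ on the elliptic seed of \cite{ahn}. Atkinson \cite{atk} later recast their formula in terms of a tau function.
The formula needs a \emph{covariant extension} of the seed into $N$ further lattice directions.
For $Q4$ it also needs parameters that are distinct modulo half-periods, and distinct from the parameter which defines the seed.
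It is remarked in \cite{an} that the excluded cases should be accessible by quadrature or by a limit, but no formula is given for them.
Multiple-pole solutions of ABS equations other than $Q4$ were obtained by Zhang and Zhao \cite{zz}.
For $Q4$ we know of none, and the recent paper \cite{nsz} notes how few explicit solutions are available beyond those of \cite{an}.

Here we remove these restrictions for $Q4$, and determine which solutions the B\"acklund transformation produces.
Theorem \ref{T1} is a closed formula for every regular chain on every regular seed.
Theorem \ref{T2} shows that for a generic seed two chains give the same solution only if they give the same jets.
Theorem \ref{T3} gives the multiple-pole solitons on the elliptic seed, with their completeness, their uniqueness, and the least number of steps needed to reach them.

Several of the underlying ideas are borrowed.
Recovering a Darboux matrix from kernel conditions is the dressing method, which was developed with an elliptic spectral parameter for the Landau-Lifshitz equation \cite{mik,bob}.
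The relation between B\"acklund chains and factorisation into simple matrices is that of \cite{tu}; in geometric language each factor is a Hecke modification \cite{loz}.
Our normal form is modelled on the description of KdV solitons by singular spectral curves \cite{sw}.

Section \ref{EQN} collects the properties of the equation, and Section \ref{CHAINS} attaches jets to a chain.
The formula is proved in Section \ref{ITERATION}.
It is applied to generic seeds in Section \ref{GENERIC} and to the elliptic seed in Section \ref{SOL}.

\section{The equation and its Lax matrix}\label{EQN}
Fix a modulus $k\in\CC\setminus\{-1,0,1\}$. In terms of the Jacobi functions (see the appendix) put
\[
s(\lambda)=\sqrt k\,\sn\lambda=\frac{\ETA(\lambda)}{\Theta(\lambda)},\qquad
\theta=\ETA\Theta,\qquad \Omega=2K\ZZ+\iu K'\ZZ .
\]
The zeros of $\theta$ are simple and form the lattice $\Omega$.
The Jacobi form of $Q4$ \cite{hie} is $\cQ_{\alpha,\beta}(u,\wt u,\wh u,\wh{\wt u})=0$, where $\wt u=u(n+1,m)$, $\wh u=u(n,m+1)$ and
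\begin{multline}
\cQ_{\alpha,\beta}(u,\wt u,\wh u,\wh{\wt u})=s(\alpha)(u\wt u+\wh u\wh{\wt u})-s(\beta)(u\wh u+\wt u\wh{\wt u})\\
-s(\alpha-\beta)\big(u\wh{\wt u}+\wt u\wh u-s(\alpha)s(\beta)(1+u\wt u\wh u\wh{\wt u})\big).\label{Q4}
\end{multline}
We assume $\alpha,\beta,\alpha-\beta\notin\Omega$.
Solutions take values in $\PP$, and polynomials are homogenised where necessary.
A point $x=x_1/x_2$ and a column $(x_1,x_2)^T$ representing it are denoted by the same letter, and $x^\perp=(x_2,-x_1)$.
The sign $\propto$ means equality up to a non-zero scalar, which for functions of $\lambda$ may be a meromorphic function.

\begin{definition}
An edge with parameter $\mu\notin\Omega$ and end values $x,y$ is \emph{regular} if
\[
h_\mu(x,y):=s(\mu)^2(1+x^2y^2)-x^2-y^2+2xy\cn\mu\dn\mu\neq0 .
\]
A solution is \emph{regular} if all its edges are.
\end{definition}

Solving $\cQ_{\mu,\lambda}(x,y,z,z')=0$ for $z'$ gives a M\"obius map of $z$. Its matrix is the Lax matrix \cite{nij}, which we normalise to be entire in $\lambda$:
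\begin{equation}
L_\mu(x,y;\lambda)=\Theta(\lambda)\Theta(\mu-\lambda)
\begin{pmatrix} lx+l'y&-s(\mu)(xy+ll')\\ s(\mu)(1+ll'xy)&-ly-l'x\end{pmatrix},\label{lax}
\end{equation}
where $l=s(\lambda)$ and $l'=s(\mu-\lambda)$.
Inspection, together with the addition formula $l^2+l'^2+2ll'\cn\mu\dn\mu=s(\mu)^2(1+l^2l'^2)$, gives
\begin{gather}
\det L_\mu(x,y;\lambda)=\theta(\lambda)\theta(\mu-\lambda)h_\mu(x,y),\qquad \adj L_\mu(x,y;\lambda)=-L_\mu(y,x;\lambda),\label{det}\\
L_\mu(x,y;0)\propto yx^\perp,\qquad L_\mu(x,y;\mu)\propto xy^\perp.\label{rank1}
\end{gather}
Let $\sigma_1,\sigma_3$ be the Pauli matrices. They generate the point symmetries $u\mapsto\pm u^{\pm1}$, and for each such symmetry $\sigma$,
\begin{equation}
L_\mu(\sigma x,\sigma y;\lambda)\propto\sigma L_\mu(x,y;\lambda)\sigma^{-1}.\label{sym}
\end{equation}
To describe the dependence on $\lambda$, put
\[
\chi_{r,b}(\lambda)=(-\iu)^r\exp\Big(\frac{\pi K'r}{4K}-\frac{\iu\pi(r\lambda-b)}{2K}\Big),
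\]
and say that a matrix function $D$ has \emph{type} $(g,b)$ if
\begin{equation}
D(\lambda+2K)=(-1)^g\sigma_3D(\lambda)\sigma_3,\qquad D(\lambda+\iu K')=\chi_{2g,b}(\lambda)\,\sigma_1D(\lambda)\sigma_1.\label{type}
\end{equation}
Types add under multiplication.
It is checked in the appendix that $L_\mu$ has type $(1,\mu)$ and that the scalar matrix $\theta(\lambda-\mu)$ has type $(1,2\mu)$.

\begin{lemma}\label{face}
Let $\mu,\mu',\mu-\mu'\notin\Omega$ and $\cQ_{\mu,\mu'}(x,y,z,w)=0$.
The two edges with parameter $\mu$ are both regular if and only if the two with parameter $\mu'$ are both regular. In that case
\begin{equation}
L_{\mu'}(y,w;\lambda)L_\mu(x,y;\lambda)\propto L_\mu(z,w;\lambda)L_{\mu'}(x,z;\lambda).\label{zc}
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{det}), $\cQ_z\cQ_w-\cQ\cQ_{zw}=-s(\mu')s(\mu-\mu')h_\mu(x,y)$, where subscripts denote derivatives.
The symmetries of (\ref{Q4}) give corresponding identities for the other three edges, cf.\ \cite{abs2}.
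On $\cQ=0$, either regularity condition therefore says that all four first derivatives of $\cQ$ are non-zero.
Relation (\ref{zc}) is the consistency of $Q4$ on a cube with third parameter $\lambda$ \cite{nij,abs1,hie}.
\end{proof}

For a regular solution $u$, let $\Psi_u(n,m;\lambda)$ be the ordered product of the Lax matrices along a path from $(0,0)$ to $(n,m)$, with later edges on the left.
By (\ref{det}) and (\ref{zc}) it is independent of the path up to a scalar factor.
Call $\lambda$ \emph{admissible} if $\lambda,\lambda-\alpha,\lambda-\beta\notin\Omega$.
At admissible points $\Psi_u$ is invertible, so these scalar factors are finite and non-zero there.

\section{B\"acklund chains and Darboux matrices}\label{CHAINS}
\begin{definition}
For admissible $\mu$ we write $u\sIm{\mu}w$ if
\[
\cQ_{\alpha,\mu}(u,\wt u,w,\wt w)=0,\qquad \cQ_{\beta,\mu}(u,\wh u,w,\wh w)=0 .
\]
A \emph{regular chain} of length $J$ from $u$ to $w$ is a sequence of regular solutions
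$u=u_0\sIm{\mu_1}u_1\sIm{\mu_2}\cdots\sIm{\mu_J}u_J=w$.
\end{definition}
For inadmissible $\mu$ one of these equations is reducible and does not define a Riccati map.
By (\ref{type}), adding an element of $\Omega$ to $\mu$ only composes the transformation with a point symmetry.
We therefore fix a set $\cR$ of representatives modulo $\Omega$ of the admissible points, and \emph{take all B\"acklund parameters from $\cR$}.
Nothing is lost: by (\ref{sym}), point symmetries bring any chain to this form while leaving either one of its ends unchanged.

\begin{lemma}\label{step}
Let $u$ be regular and $\mu\in\cR$. The functions with $u\sIm{\mu}w$ are the solutions $w=\Psi_u(n,m;\mu)y$, $y\in\PP$.
Such a solution is regular if and only if $h_\mu(u,w)\neq0$ at every site, and this holds for all but countably many $y$.
\end{lemma}
\begin{proof}
The first statement follows from the definition of $L$ and multidimensional consistency, and the criterion follows from Lemma \ref{face}.
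For each $x\in\PP$ the quadratic form $h_\mu(x,\cdot)$ is non-zero.
Indeed its vanishing would force $s(\mu)^4=1$ and $\cn\mu\dn\mu=0$, which is incompatible with $(\cn\mu\dn\mu)^2=1+s(\mu)^4-(k+1/k)s(\mu)^2$ and $k\neq\pm1$.
So each site excludes at most two values of $y$.
\end{proof}

The next lemma describes what one more step does to a kernel jet.

\begin{lemma}\label{ext}
Let $D$ be as in (\ref{smith}), and let $L$ be a germ of order one with $L(0)\ne0$ and $\ker L(0)=y$.
If $d\geq1$, suppose that $y$ is not the image of $D(0)$.
Then $LD$ has order $d+1$ and its kernel jet extends that of $D$.
The permitted values of $y$ correspond bijectively to the extensions.
\end{lemma}
\begin{proof}
The case $d=0$ is clear. Otherwise we may take $U=V=1$ and $y=(1,\eta)^T$.
Then $L(0)D(0)\neq0$, so the order is $d+1$.
The column $z=(1,\eta\eps^d)^T$ satisfies $LDz=\eps^dLy=O(\eps^{d+1})$, so it is the kernel jet.
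As $\eta$ runs over $\CC$, $z$ runs once over the extensions of $(1,0)^T$.
\end{proof}

Now take a regular chain, and at each site form the product
\begin{equation}
L_{\mu_J}(u_{J-1},u_J;\lambda)\cdots L_{\mu_1}(u_0,u_1;\lambda).\label{prod}
\end{equation}
Divide it by the largest powers of $\theta(\lambda)$ and of the $\theta(\lambda-\mu_j)$ that leave it entire.
We call the result $D(n,m;\lambda)$ the \emph{Darboux matrix} of the chain.
Let $\lambda_i$, $i\in I$, be the distinct points of $\cR$ at which $D(0,0;\lambda)$ has positive order.
Let $N_i$ be these orders and $c_i(\lambda)$ the kernel jets.

\begin{definition}
The collection $(\lambda_i,N_i,c_i)_{i\in I}$ is the \emph{datum} of the chain. We put
\[
N=\sum_iN_i,\qquad S=\sum_iN_i\lambda_i,\qquad c_i(n,m;\lambda)=\Psi_u(n,m;\lambda)c_i(\lambda).
\]
\end{definition}
Note that $N_i$ is at most the number of steps with parameter $\lambda_i$.

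\begin{lemma}\label{darboux}
The Darboux matrix of a regular chain from $u$ to $w$ has the following properties.
\begin{enumerate}
\item[(a)] $D(n,m)\Psi_u(n,m)\propto\Psi_w(n,m)D(0,0)$. At $\lambda_i$ the matrix $D(n,m)$ has order $N_i$ and kernel jet $c_i(n,m;\lambda)$.
\item[(b)] $D$ has type $(\lceil N/2\rceil,S)$ and is invertible outside $\Omega\cup\bigcup_i(\lambda_i+\Omega)$.
\item[(c)] If $N$ is even, then $D|_{\lambda=0}$ is invertible and maps $u$ to $w$. If $N$ is odd, then $D|_{\lambda=0}\propto wu^\perp$ and the order at $0$ is one.
\item[(d)] $D$ is determined by $u$ and the datum, up to a factor independent of $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{step} all edges joining consecutive members of the chain are regular.
Repeated use of (\ref{zc}) gives the relation in (a).
The rest of (a) follows because $\Psi_u$ and $\Psi_w$ are invertible at admissible points.

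For (c), let $D_J$ be the product (\ref{prod}) divided by $\theta(\lambda)^{\lfloor J/2\rfloor}$.
We show by induction that $D_J$ is entire and has property (c) with $J$ in place of $N$. The case $J=0$ is trivial.
By (\ref{det}), $\det D_J$ vanishes at $0$ to order zero or one according as $J$ is even or odd.
If $J$ is even, then (\ref{rank1}) gives
\[
D_{J+1}(0)\propto u_{J+1}u_J^\perp D_J(0)\propto u_{J+1}u^\perp .
\]
If $J$ is odd, then $L_{\mu_{J+1}}D_J$ vanishes at $0$ because $u_J^\perp u_J=0$.
By (\ref{type}) it vanishes on all of $\Omega$, so $D_{J+1}$ is entire, and $D_{J+1}(0)$ is invertible.
Moreover $D_Ju=\lambda z+O(\lambda^2)$ for some column $z$.
Hence $D_{J+1}(0)u=L_{\mu_{J+1}}(0)z/\theta'(0)$, which is a multiple of $u_{J+1}$.

The matrix $D_J$ has type $(\lceil J/2\rceil,\sum_j\mu_j)$, and its order at each point of $\cR$ would be the number of steps with that parameter if nothing cancelled.
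Each division by $\theta(\lambda-\mu_j)$ lowers the order of the determinant at $\mu_j$ by two, lowers the type by $(1,2\mu_j)$, and only rescales the value at $0$.
This proves (b) and (c), and also that $N\equiv J \pmod 2$.

If $D'$ is a second Darboux matrix with the same $u$ and datum, then $D'D^{-1}$ is entire by (\ref{jet}) and (a)--(c).
It has type $(0,0)$, so it is bounded. Hence it is constant and commutes with $\sigma_1$ and $\sigma_3$, which proves (d).
\end{proof}

\section{B\"acklund iteration with repeated parameters}\label{ITERATION}
The formula uses theta functions with values in row vectors.
Let $\iota_r=(1,0)$ for even $r$ and $\iota_r=(0,1)$ for odd $r$. For odd $M=2g+1$ and $j\in\ZZ/M\ZZ$ put
\begin{equation}
\phi_j(\lambda)=\sum_{r\equiv j\ (\mathrm{mod}\ M)}\iu^{\,r}\exp\Big(-\frac{\pi K'r^2}{4KM}+\frac{\iu\pi r\lambda}{2K}\Big)\,\iota_{r+g}.\label{phi}
\end{equation}
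As shown in the appendix, the rows $\phi_j(\lambda-b/M)$ are a basis of the space $W_M(b)$ of entire rows satisfying
\begin{equation}
f(\lambda+2K)=(-1)^gf(\lambda)\sigma_3,\qquad f(\lambda+\iu K')=\chi_{M,b}(\lambda)f(\lambda)\sigma_1.\label{W}
\end{equation}
For $M=1$ we have $\phi_0=e^\perp$, where $e=(\ETA,\Theta)^T$.

Let $u$ be regular, and take any finite collection of distinct points $\lambda_i\in\cR$ with jets $c_i$ of lengths $N_i\ge1$. We call this a datum as well.
If $N$ is odd, put $M=N$.
If $N$ is even, put $M=N+1$ and adjoin an index $i=0$ with $\lambda_0=0$, $N_0=1$ and $c_0(n,m;\lambda)=u(n,m)$; this index is not counted in $N$.
Define the $M\times M$ determinant
\begin{equation}
\Delta(a)=\det\bigg(\partial_\lambda^{\,\nu}\Big[\phi_j\Big(\lambda+\frac{a-S}{M}\Big)\,c_i(n,m;\lambda)\Big]_{\lambda=\lambda_i}\bigg),\label{Delta}
\end{equation}
whose rows are labelled by the pairs $(i,\nu)$ with $0\le\nu<N_i$, and whose columns by $j=0,\ldots,M-1$.
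By Leibniz's rule, another choice of representatives for the jets multiplies $\Delta$ by a non-zero factor independent of $a$.

\begin{theorem}\label{T1}
Let $u$ be a regular solution of $Q4$.
\begin{enumerate}
\item[(i)] The end $w$ of any regular chain from $u$ is given in terms of the datum of the chain by
\begin{equation}
w=-\iu\,e^{\pi K'/4K}\,\frac{\Delta(0)}{\Delta(\iu K')},\label{main}
\end{equation}
and at no site do the numerator and denominator both vanish.
\item[(ii)] For given $\lambda_i$ and $N_i$, the data of regular chains of length $N$ are dense in the $N$-dimensional manifold of all choices of jets.
\item[(iii)] For every datum such that $\Delta(0)$ and $\Delta(\iu K')$ have no common zero on $\ZZ^2$, formula (\ref{main}) defines a solution. It is joined to $u$ by $N$ B\"acklund transformations, of which $N_i$ have parameter $\lambda_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
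(i) Fix a site. We first find the zeros of $\Delta$, and then its quasi-periods.

By construction, $\Delta(a)=0$ if and only if there is a non-zero $f\in W_M(S-a)$ with
\begin{equation}
fc_i=O\big((\lambda-\lambda_i)^{N_i}\big),\quad i\in I,\label{cond}
\end{equation}
which for even $N$ also satisfies $f(0)u=0$.
By (\ref{jet}), Lemma \ref{darboux}(a) and quasi-periodicity, (\ref{cond}) says that $fD^{-1}$ is holomorphic on each $\lambda_i+\Omega$.

Suppose $N$ is even. Then $D$ is invertible on $\Omega$, so (\ref{cond}) says that $fD^{-1}$ is entire.
Comparing (\ref{W}) with the type $(N/2,S)$ of $D$, this is equivalent to $fD^{-1}\in W_1(-a)$.
So the solutions of (\ref{cond}) are the constant multiples of $e(\lambda+a)^\perp D(\lambda)$.
By Lemma \ref{darboux}(c), the remaining condition $f(0)u=0$ reads $e(a)^\perp w=0$.

Suppose $N$ is odd. Then $\theta D^{-1}$ is holomorphic on $\Omega$, and (\ref{cond}) is equivalent to $\theta fD^{-1}\in W_1(-a)$.
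So $f$ must be a multiple of $e(\lambda+a)^\perp D(\lambda)/\theta(\lambda)$.
This row is entire if and only if $e(a)^\perp D(0)=0$, and by Lemma \ref{darboux}(c) this again reads $e(a)^\perp w=0$.

In both cases $\Delta(a)$ has the same zeros as
$e(a)^\perp w=w_1\Theta(a)-w_2\ETA(a)$, where $w=w_1/w_2$.

Next we use the shift formulae (\ref{shifts}).
Replacing $a$ by $a+4K$ multiplies column $j$ by $e^{2\pi\iu j/M}$. These factors have product one, because $M$ is odd.
Replacing $a$ by $a+2\iu K'$ permutes the columns by $j\mapsto j+2$, which is an even permutation, and multiplies each bracket in (\ref{Delta}) by
\[
-\exp\Big(\frac{\pi K'}{KM}-\frac{\iu\pi}{K}\Big(\lambda+\frac{a-S}{M}\Big)\Big).
\]
By Leibniz's rule this multiplication acts triangularly on the rows, and on the diagonal it contributes its value at $\lambda_i$ exactly $N_i$ times.
Since $\sum_iN_i\lambda_i=S$, we obtain
\begin{equation}
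\Delta(a+4K)=\Delta(a),\qquad\Delta(a+2\iu K')=-e^{\pi K'/K-\iu\pi a/K}\Delta(a).\label{qp}
\end{equation}
The entire functions satisfying (\ref{qp}) are the linear combinations of $\ETA$ and $\Theta$.
These two functions have no common zero, so two non-zero combinations with the same zeros are proportional. Hence
\[
\Delta(a)=C\big(w_1\Theta(a)-w_2\ETA(a)\big),\qquad C\neq0 .
\]
Now put $a=0$ and $a=\iu K'$, and use $\ETA(0)=\Theta(\iu K')=0$ and $\ETA(\iu K')=\iu e^{\pi K'/4K}\Theta(0)$. This gives (\ref{main}).

(ii) List the $N$ parameters in some order and use induction on $N$.
Take a regular chain of length $N-1$ whose datum has the required lengths, except that the jet at the last parameter $\lambda_i$ has length $N_i-1$.
Append a step with parameter $\lambda_i$ and value $y$ at the origin.
By (\ref{rank1}) the new factor has kernel $y$ at $\lambda_i$, and it is invertible at the other points of $\cR$.
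Lemmas \ref{step} and \ref{ext} show that all but countably many extensions of the jet at $\lambda_i$ are realised by regular chains, the other jets being unchanged.
Truncation of jets is a locally trivial fibration, with fibre $\CC$ or $\PP$, so density passes from $N-1$ to $N$.

(iii) Approximate the datum by data of the chains just constructed.
Since $\PP$ is compact, there is a subsequence along which every member of the chain converges at every site.
The lattice and B\"acklund equations persist in the limit.
The last member tends to (\ref{main}), by (i) and the continuity of $\Delta$ in the jets.
\end{proof}

When all $N_i=1$, the $c_i(n,m;\lambda_i)$ are the one-step transforms of $u$, and (\ref{main}) is their $N$-fold superposition. This is the case treated in \cite{an}.
In general, (\ref{main}) requires only $\Psi_u$ near the points $\lambda_i$, and at each site this is a finite product of the explicit matrices (\ref{lax}).

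\section{The orbit of a generic solution}\label{GENERIC}
By Theorem \ref{T1} the datum determines the end of a chain.
For the converse we look at the inadmissible point $\lambda=\alpha$, where every Darboux matrix is invertible but $\Psi_u$ is not.
Call $u$ \emph{unfolded} if $u(n+1,0)\neq u(n-1,0)$ for all $n$.

\begin{lemma}\label{ends}
Let $u$ be regular and unfolded. At $\lambda=\alpha$ the matrix $\Psi_u(n,0;\lambda)$ has order $|n|$.
As $n\to\pm\infty$ its kernel jets are the truncations of a formal series $\ell^u_\pm(\lambda)$, with $\ell^u_\pm(\alpha)=u(\pm1,0)$.

Suppose $u'$ is also regular and unfolded, and $G(n)$, $n\in\ZZ$, are invertible germs at $\alpha$ with $G(n)\Psi_u(n,0)\propto\Psi_{u'}(n,0)G(0)$.
Then $G(0)\ell^u_\pm\propto\ell^{u'}_\pm$.
\end{lemma}
\begin{proof}
Let $n>0$. By (\ref{rank1}) and induction, $\Psi_u(n,0;\alpha)$ has image $u(n-1,0)$, while the next factor has kernel $u(n+1,0)$.
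These differ, so Lemma \ref{ext} applies at every step. The first factor has kernel $u(1,0)$. The case $n<0$ is the same.
The last statement follows by comparing the kernel jets of the two sides for each $n$.
\end{proof}

\begin{theorem}\label{T2}
Let $u$ be regular and unfolded, and suppose that the finite values $u(n,0)$, $n\in\ZZ$, generate a field of infinite transcendence degree over $\mathbb{Q}$.
Then two regular chains from $u$ end at the same solution, up to a point symmetry, if and only if they have the same datum.
In particular, every regular chain to that solution has at least $N_i$ steps with parameter $\lambda_i$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{T1}(i).
For the other, suppose that chains with Darboux matrices $D$ and $D'$ end at $w$ and $\sigma w$, and have different data.
Put $G(n)=\adj(D'(n,0))\,\sigma D(n,0)$.
These matrices are invertible at $\alpha$, and by (\ref{sym}) and Lemma \ref{darboux}(a),
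\begin{equation}
G(n)\Psi_u(n,0)\propto\Psi_u(n,0)G(0).\label{cycle}
\end{equation}
None of them is scalar, for otherwise $\sigma D(0,0)\propto D'(0,0)$ and the data would agree.

Up to scalar factors, Lax matrices are rational functions on the curve $\Gamma$ parameterised by $(s(\lambda),\cn\lambda\dn\lambda)$.
So there is an algebraically closed field $F\subset\CC$ of finite transcendence degree over which $\Gamma$, its point $\lambda=\alpha$, the value $u(0,0)$ and (up to a scalar) $G(0)$ are all defined.

Suppose that $u(n,0)$ and (up to a scalar) $G(n)$ are defined over $F$.
The leading Laurent coefficient of the traceless part of $G(n)$, in a local parameter at $\alpha$ defined over $F$, is a non-zero traceless matrix over $F$.
By Lemma \ref{ends}, with the origin moved to $(n,0)$, the points $u(n\pm1,0)$ are eigendirections of this matrix.
Such a matrix has at most two eigendirections, and they lie in $\PP(F)$.
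So $u(n\pm1,0)$ are defined over $F$. By (\ref{cycle}), so are $G(n\pm1)$, up to scalars.
By induction all $u(n,0)$ lie in $\PP(F)$, contrary to the hypothesis.
\end{proof}

Solutions satisfying the hypotheses are plentiful.
Choose the $u(n,0)$ algebraically independent over the field generated by the parameters.
The argument of Lemma \ref{step}, with $\beta$ in place of $\mu$, extends this row to a regular solution one row at a time.

\section{Explicit multiple-pole solitons}\label{SOL}
The elliptic seed is its own B\"acklund transform, so the conclusion of Theorem \ref{T2} fails for it.
We now make (\ref{main}) explicit for this seed, and find the classification that replaces Theorem \ref{T2}.

\subsection{The seed and its eigenfunctions}
We recall what is needed from \cite{ahn} and \cite[Section 6]{an}.
Fix $\tau\in\cR$, put $t=s(\tau)$, and define a second modulus by
\[
k_*+1/k_*=2(1-\cn\tau\dn\tau)/t^2 .
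\]
Quantities belonging to this modulus carry an asterisk. To each $\lambda$ is associated a point $\lambda_*$ by
\begin{equation}
s_*(\lambda_*)^2=s(\lambda)s(\lambda-\tau),\qquad \cn_*\lambda_*\dn_*\lambda_*=\frac{s(\lambda)-s(\lambda-\tau)}{t}.\label{delta}
\end{equation}
This fixes $\lambda_*$ up to sign and the period lattice $2\Omega_*$.
We have $\lambda_*\in\Omega_*$ exactly when $\lambda\in\Omega\cup(\tau+\Omega)$, and elsewhere $\lambda_*$ is locally holomorphic in $\lambda$.
We fix a branch near $\alpha$, near $\beta$, and near each point of $\cR$ other than $\tau$.
The point $\tau$ is a branch point. Near it we take $\lambda_*$ close to $0$, and then $\lambda-\tau$ is an even function of $\lambda_*$ with a double zero.

The \emph{seeds} are the solutions
\begin{equation}
v=s_*(\xi),\qquad\xi=\xi_0+n\alpha_*+m\beta_*,\label{seed}
\end{equation}
with arbitrary phase $\xi_0$. They satisfy $v\sIm{\tau}v$, and the point symmetries permute them.
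Since $h_\tau(v,v)=t^2(\cn_*\xi\dn_*\xi)^2$, Lemma \ref{face} shows that $v$ is regular if and only if $\xi\notin K_*+\Omega_*$ at every site.
Recall that $s_*(x)=s_*(y)$ only when $x-y\in2\Omega_*$ or $x+y\in2K_*+2\Omega_*$.
It follows that a regular seed is unfolded, and that the columns $e_*(\xi\pm\lambda_*)$ are independent whenever $\lambda_*\notin\Omega_*$.

Put
\begin{gather*}
A(\lambda_*)=\big(s_*(\alpha_*)s(\lambda)-s(\alpha)s_*(\lambda_*)\big)\Theta_*(\lambda_*-\alpha_*),\\
\psi(\lambda_*)=A(\lambda_*)^nB(\lambda_*)^m\,e_*(\xi+\lambda_*),
\end{gather*}
where $B$ is $A$ with $\alpha,\alpha_*$ replaced by $\beta,\beta_*$.
The one-soliton formula of \cite[Section 6.4]{an} states that, for generic $\lambda$, the transforms of $v$ with parameter $\lambda$ are the constant linear combinations of $\psi(-\lambda_*)$ and $\psi(\lambda_*)$, read as points of $\PP$.
Equivalently,
\begin{equation}
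\Psi_v(n,m;\lambda)\propto Y(n,m)Y(0,0)^{-1},\qquad Y=\big(\psi(-\lambda_*),\psi(\lambda_*)\big).\label{Y}
\end{equation}
By analytic continuation this is an identity between meromorphic functions.
In particular $v\sIm{\lambda}s_*(\xi\pm\lambda_*)$ for all $\lambda\in\cR$.

At a point of $\cR$ other than $\tau$, both $\Psi_v$ and the matrix $(e_*(\xi-\lambda_*),e_*(\xi+\lambda_*))$ are invertible. So the plane-wave factor
\[
\rho(\lambda)=\Big(\frac{A(\lambda_*)}{A(-\lambda_*)}\Big)^n\Big(\frac{B(\lambda_*)}{B(-\lambda_*)}\Big)^m
\]
is holomorphic and non-zero there.
At $\tau$ we use instead
\[
\psi^{\rm ev}=\frac{\psi(\lambda_*)+\psi(-\lambda_*)}{2},\qquad\psi^{\rm od}=\frac{\psi(\lambda_*)-\psi(-\lambda_*)}{2\lambda_*}.
\]
These are even in $\lambda_*$, hence holomorphic in $\lambda$.
They are independent at $\lambda=\tau$, because $A(0)B(0)\neq0$ and $e_*(\xi)$, $e_*'(\xi)$ are independent for $\xi\notin K_*+\Omega_*$.
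So they may replace the columns of $Y$ in (\ref{Y}).

\subsection{The solutions and their classification}
Together with (\ref{Y}), Theorem \ref{T1} already makes every regular chain on a regular seed explicit.
Some of its steps may only shift the phase, and the following condition rules this out.

\begin{definition}
A datum on a regular seed is \emph{transversal} if $c_i(\lambda_i)\neq s_*(\xi_0\pm\lambda_{i*})$ for every $i\in I$ and both signs.
\end{definition}
By the previous subsection, the transversal data are given, each exactly once, by
\begin{equation}
c_i(n,m;\lambda)=
\begin{cases}
e_*(\xi-\lambda_*)-\gamma_i(\lambda)\rho(\lambda)\,e_*(\xi+\lambda_*),&\lambda_i\neq\tau,\\[2pt]
\psi^{\rm od}+\gamma_i(\lambda)\,\psi^{\rm ev},&\lambda_i=\tau.
\end{cases}\label{sol}
\end{equation}
Here $\gamma_i$ is a polynomial of degree less than $N_i$, subject only to $\gamma_i(\lambda_i)\neq0$ when $\lambda_i\neq\tau$.
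We call the function defined by (\ref{Delta}), (\ref{main}) and (\ref{sol}), with $u=v$, a \emph{multiple-pole soliton}.

\begin{theorem}\label{T3}
Fix $\tau$, and with it the family of seeds (\ref{seed}).
\begin{enumerate}
\item[(i)] For any regular seed, any distinct $\lambda_i\in\cR$ and any $N_i\geq1$, the multiple-pole soliton solves $Q4$ whenever it is defined at every site. For a dense set of the $N$ coefficients of the $\gamma_i$, it is the end of a regular chain of length $N$ with datum (\ref{sol}).
\item[(ii)] Let $w$ be the end of any regular chain from the seed with phase $\xi_0$, with parameters $\mu_1,\ldots,\mu_J$. Assume that
\begin{equation}
\xi_0\notin K_*+\Omega_*+\ZZ\alpha_*+\ZZ\beta_*+\textstyle\sum_j\ZZ\mu_{j*}.\label{gen}
\end{equation}
Then $w$ is the end of a regular chain with transversal datum, starting from a seed with phase in $\xi_0+\sum_j\ZZ\mu_{j*}$. In particular $w$ is a multiple-pole soliton.
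\item[(iii)] Let $w$ be the end of a regular chain with transversal datum. Then $w$ determines the seed and the transversal datum uniquely. Every regular chain from any seed of the family to $w$ has at least $N_i$ steps with parameter $\lambda_i$.
\end{enumerate}
\end{theorem}
Condition (\ref{gen}) excludes only countably many phases. It says that the covariantly extended seed of \cite{an} is regular.

\begin{proof}
(i) This is Theorem \ref{T1}, since transversality is an open condition.

(ii) By (\ref{gen}), all seeds with phase in $\xi_0+\sum_j\ZZ\mu_{j*}$ are regular.
They are connected to one another by steps with the parameters $\mu_j$, so each is joined to $w$ by a regular chain with parameters among the $\mu_j$.
Choose such a seed $v$ and such a chain for which $N$ is least, and let $D$ be the Darboux matrix at the origin.

If the datum is not transversal, then for some $i$ the kernel of $D(\lambda_i)$ is $v'(0,0)$, where $v'=s_*(\xi\pm\lambda_{i*})$.
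Prefix the step $v'\sIm{\lambda_i}v$ to the chain.
This multiplies $D$ on the right by $L_{\lambda_i}(v',v;\lambda)$, whose image at $\lambda_i$ is $v'(0,0)$ by (\ref{rank1}).
The product therefore vanishes at $\lambda_i$, and its order there is at most $N_i+1-2$.
The other orders are unchanged. This contradicts the minimality of $N$.

(iii) For a seed $v$ put $E_\pm(\lambda)=e_*(\xi_0\pm\lambda_*)$.
By (\ref{Y}), near $\lambda=\alpha$ we have
\[
\Psi_v(n,0;\lambda)\propto Y_n\diag(1,\kappa^n)\,Y_0^{-1},\qquad \kappa=A(\lambda_*)/A(-\lambda_*),
\]
where $Y_n$ is invertible at $\alpha$ and $Y_0=(E_-,E_+)$.
Since $\Psi_v(1,0)$ has order one at $\alpha$, the function $\kappa$ has a simple zero or a simple pole there.
So the series $\ell^v_\pm$ of Lemma \ref{ends} are $E_+$ and $E_-$, in an order that does not depend on $\xi_0$.

Now take regular chains to $w$ from two seeds $v$ and $v'$, with Darboux matrices $D$ and $D'$.
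Apply Lemma \ref{ends} to $G(n)=\adj(D'(n,0))D(n,0)$. At the origin it gives
\begin{equation}
DE_\pm\propto D'E'_\pm\label{lines}
\end{equation}
near $\alpha$.
Continuing analytically, we get (\ref{lines}) near every point of $\cR$: a change of branch of $\lambda_*$ only rescales or interchanges $E_+$ and $E_-$, and does the same to $E'_\pm$.

Suppose that the first datum is transversal, and put $\eps=\lambda-\lambda_i$.
Write $D=U\diag(\eps^{N_i},1)V$ and $VE_\pm=(x_\pm,y_\pm)^T$.
These are holomorphic in the local parameter, which is $\eps$ if $\lambda_i\neq\tau$ and $\lambda_*$ if $\lambda_i=\tau$.
Transversality says that $y_\pm$ do not vanish at $\lambda_i$. Therefore the columns
\begin{equation}
DE_\pm=U(\eps^{N_i}x_\pm,\,y_\pm)^T\label{local}
\end{equation}
do not vanish there, and (\ref{lines}) takes the form $D'E'_\pm=f_\pm DE_\pm$ with $f_\pm$ holomorphic.
Taking determinants,
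\[
\det D'\,\det(E'_+,E'_-)=f_+f_-\det D\,\det(E_+,E_-).
\]
The determinants $\det(E_+,E_-)$ and $\det(E'_+,E'_-)$ vanish to the same order, namely zero if $\lambda_i\neq\tau$ and one if $\lambda_i=\tau$.
So $D'$ has order at least $N_i$ at $\lambda_i$. This proves the bound on the number of steps.

If the second datum is transversal too, then by symmetry $D$ and $D'$ have the same order at every point of $\cR$.
By (\ref{local}), $DE_+$ is proportional modulo $\eps^{N_i}$ to $U(0,1)^T$, which is the kernel jet of $\adj D$.
The same holds for $D'$, so by (\ref{lines}) the matrices $\adj D$ and $\adj D'$ have the same kernel jets.
By (\ref{det}) they are, up to sign, the Darboux matrices of the two reversed chains, which both start at $w$.
Theorem \ref{T1}(i), applied with $w$ as the initial solution, now gives $v=v'$.
Lemma \ref{darboux}(d) gives $D\propto D'$, so the two data coincide.
\end{proof}

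The solitons of \cite{an} are the case in which all $N_i=1$ and no $\lambda_i$ equals $\tau$.
By part (iii), the other regular solutions constructed in (i) cannot be reached by any regular chain of that kind, from any seed of the family.
Part (iii) also shows that all $N$ coefficients of the $\gamma_i$ are essential.

\subsection{Dependence on the lattice variables}
At a point $\lambda_i\neq\tau$, the ratio $\rho^{-1}\partial_\lambda^{\,\nu}\rho$ is a polynomial in $n$ and $m$ of degree at most $\nu$.
So the exponentials of the ordinary solitons acquire polynomial coefficients.
At $\tau$, every row of (\ref{Delta}) carries the factor $A(0)^nB(0)^m$, which cancels from (\ref{main}).
The solitons with the single parameter $\tau$ are therefore rational in $n$ and $m$, with coefficients built from $\ETA_*(\xi)$, $\Theta_*(\xi)$ and their derivatives.
For $N=1$, formula (\ref{main}) reduces to $w=c_1(n,m;\tau)$, that is
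\begin{equation}
w=\frac{\ETA_*'(\xi)+\zeta\,\ETA_*(\xi)}{\Theta_*'(\xi)+\zeta\,\Theta_*(\xi)},\qquad
\zeta=\gamma-n\,\omega(\alpha)-m\,\omega(\beta),
\end{equation}
where $\gamma$ is an arbitrary constant and
\[
\omega(\alpha)=-\frac{A'(0)}{A(0)}=\frac{\sqrt{k_*}\,s(\alpha)}{t\,s_*(\alpha_*)}+\frac{\Theta_*'(\alpha_*)}{\Theta_*(\alpha_*)} .
\]

\section{Discussion}
A regular B\"acklund chain of $Q4$ has been reduced to a finite collection of jets, from which one determinant recovers its end.
The jets of all lengths at a given point, each joined to its truncation, form the Bruhat-Tits tree of $PGL_2$ over the field of Laurent series \cite{ser}.
In this language, Theorem \ref{T2} embeds the orbit of a generic solution in a restricted product of trees, one for each admissible parameter.
For the elliptic seed, the shifted seeds form a line in each tree other than the one at $\tau$, and the multiplicity $N_i$ in Theorem \ref{T3} measures the distance from that line.

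The results have two limits.
First, the classification concerns regular chains. Theorem \ref{T1}(iii) allows singular intermediate solutions, but we do not claim that every chain through singular solutions arises in this way.
Second, the operator formula of \cite{an} applies uniformly to the whole ABS list, whereas (\ref{main}) is proved here only for its generic member $Q4$.
The degenerations of (\ref{main}) to the other equations have not been worked out.

\appendix
\section{Scalar and vector theta functions}
We follow the conventions of \cite{akh}. The function $\ETA$ is odd, $\Theta$ is even, and
\begin{equation}
\begin{aligned}
\ETA(\lambda+2K)&=-\ETA(\lambda),&\ETA(\lambda+\iu K')&=-\chi_{1,0}(\lambda)\Theta(\lambda),\\
\Theta(\lambda+2K)&=\Theta(\lambda),&\Theta(\lambda+\iu K')&=-\chi_{1,0}(\lambda)\ETA(\lambda).
\end{aligned}\label{HT}
\end{equation}
Since $\chi_{r,b}\chi_{r',b'}=\chi_{r+r',b+b'}$ and $\chi_{r,0}(\lambda-\mu)=\chi_{r,r\mu}(\lambda)$, the scalar $\theta(\lambda-\mu)$ has type $(1,2\mu)$.

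Write (\ref{lax}) as $\Theta(\lambda)\Theta(\mu-\lambda)L^0$.
The shift $\lambda\mapsto\lambda+2K$ changes the signs of $l$ and $l'$, and sends $L^0$ to $-\sigma_3L^0\sigma_3$.
The shift $\lambda\mapsto\lambda+\iu K'$ inverts $l$ and $l'$, sends $L^0$ to $-\sigma_1L^0\sigma_1/(ll')$, and multiplies the prefactor by $-ll'\chi_{2,\mu}$.
So $L_\mu$ has type $(1,\mu)$.

The first condition in (\ref{W}) says that $f=\sum_ra_r\,e^{\iu\pi r\lambda/2K}\iota_{r+g}$ for some constants $a_r$.
The second fixes the ratio of $a_{r+M}$ to $a_r$, so $\dim W_M(b)\le M$.
Replacing $r$ by $r+M$ in (\ref{phi}), and using $\iota_{r+M}=\iota_r\sigma_1$, shows that $\phi_j(\lambda-b/M)\in W_M(b)$.
These $M$ rows involve disjoint sets of exponentials, so they form a basis.
For $M=1$, (\ref{phi}) is the Fourier series of $(\Theta,-\ETA)$.
Termwise calculation, with $r$ replaced by $r+2$ in the second formula, gives
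\begin{equation}
\begin{aligned}
\phi_j(\lambda+4K/M)&=e^{2\pi\iu j/M}\phi_j(\lambda),\\
\phi_j(\lambda+2\iu K'/M)&=-\exp\Big(\frac{\pi K'}{KM}-\frac{\iu\pi\lambda}{K}\Big)\phi_{j+2}(\lambda).
\end{aligned}\label{shifts}
\end{equation}

Finally, an entire solution of (\ref{qp}) is a Fourier series in $e^{\iu\pi a/2K}$ whose coefficients obey a recursion of step two.
So the solutions form a space of dimension at most two. By (\ref{HT}) it is spanned by $\ETA$ and $\Theta$.

\begin{thebibliography}{99}
\bibitem{am} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg-de Vries equation, Commun. Math. Phys. 61 (1978) 1--30.
\bibitem{adl} V. E. Adler, B\"acklund transformation for the Krichever-Novikov equation, Int. Math. Res. Not. (1998), no. 1, 1--4.
\bibitem{abs1} V. E. Adler, A. I. Bobenko and Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513--543.
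\bibitem{abs2} V. E. Adler, A. I. Bobenko and Yu. B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, Funct. Anal. Appl. 43 (2009) 3--17.
\bibitem{akh} N. I. Akhiezer, Elements of the Theory of Elliptic Functions, AMS, 1990.
\bibitem{atk} J. Atkinson, The tau function for ABS equations, arXiv:2410.21148.
\bibitem{ahn} J. Atkinson, J. Hietarinta and F. W. Nijhoff, Seed and soliton solutions for Adler's lattice equation, J. Phys. A 40 (2007) F1--F8.
\bibitem{an} J. Atkinson and F. W. Nijhoff, A constructive approach to the soliton solutions of integrable quadrilateral lattice equations, Commun. Math. Phys. 299 (2010) 283--304; arXiv:0911.0458.
\bibitem{bob} A. I. Bobenko, The Landau-Lifshitz equation. The dressing procedure. Elementary excitations, Zap. Nauchn. Sem. LOMI 123 (1983) 58--66.
\bibitem{hie} J. Hietarinta, Searching for CAC-maps, J. Nonlinear Math. Phys. 12, Suppl. 2 (2005) 223--230.
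\bibitem{loz} A. M. Levin, M. A. Olshanetsky and A. Zotov, Hitchin systems -- symplectic Hecke correspondence and two-dimensional version, Commun. Math. Phys. 236 (2003) 93--133.
\bibitem{mat} V. B. Matveev, Generalized Wronskian formula for solutions of the KdV equations: first applications, Phys. Lett. A 166 (1992) 205--208.
\bibitem{mik} A. V. Mikhailov, The Landau-Lifschitz equation and the Riemann boundary problem on a torus, Phys. Lett. A 92 (1982) 51--55.
\bibitem{nij} F. W. Nijhoff, Lax pair for the Adler (lattice Krichever-Novikov) system, Phys. Lett. A 297 (2002) 49--58.
\bibitem{nsz} F. W. Nijhoff, Y.-Y. Sun and D.-J. Zhang, Elliptic seed and soliton solutions of the discrete and continuous elliptic KdV systems, arXiv:2612.12792.
\bibitem{sw} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985) 5--65.
\bibitem{ser} J.-P. Serre, Trees, Springer, 1980.
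\bibitem{tu} C.-L. Terng and K. Uhlenbeck, B\"acklund transformations and loop group actions, Commun. Pure Appl. Math. 53 (2000) 1--75.
\bibitem{we} H. D. Wahlquist and F. B. Estabrook, B\"acklund transformation for solutions of the Korteweg-de Vries equation, Phys. Rev. Lett. 31 (1973) 1386--1390.
\bibitem{zz} D.-J. Zhang and S.-L. Zhao, Solutions to ABS lattice equations via generalized Cauchy matrix approach, Stud. Appl. Math. 131 (2013) 72--103; arXiv:1208.3752.
\end{thebibliography}
\end{document}
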